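# A Short Proof That Outerplanar Graphs Have Internally-Convex Drawings in $O(n^{1.5})$ Area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bekos, Da Lozzo, Frati, Liotta, and Symvonis [GD 2025] proved that every $n$-vertex outerplane graph has an embedding-preserving planar straight-line grid drawing with convex internal faces in $O(n^{1.5})$ area. We give a short, self-contained proof of this theorem that needs neither a recurrence nor a decomposition theorem for trees. We draw the graph so that every internal face lies between two consecutive horizontal grid lines, and then fold these lines into a serpentine. The result has width at most $n$ and height less than $2\sqrt n$.

## 1 Introduction

How small a grid suffices for drawing an outerplanar graph is a long-standing question in Graph Drawing. Quadratic area is enough for a planar straight-line drawing of any planar graph [6, 13]. For outerplanar graphs, Di Battista and Frati [7] lowered the bound to $O(n^{1.48})$, and Frati, Patrignani, and Roselli [10] to $O(n^{1+\varepsilon})$ for every $\varepsilon>0$. These algorithms triangulate the input, so the faces of the original graph need not be drawn convex.

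Convexity was taken up by Bekos, Da Lozzo, Frati, Liotta, and Symvonis [4]. They showed that a convex outer face can force $\Omega(n^3)$ area, and therefore asked for convexity of the internal faces only. In this model an $O(n^2)$ bound follows from the work of Kant [11], and the main theorem of [4] improves it to $O(n^{1.5})$. The proof in [4], the only one we know of, is recursive. It selects a path in the dual tree by a theorem of Biedl, Liotta, Lynch, and Montecchiani [5], and draws the graph level by level along this path. If the path is too long, the drawing makes a turn, around which recursively drawn subgraphs are rotated and stretched. A recurrence then bounds the height.

**Our contributions.** We reprove the main theorem of [4], with the explicit area bound $2n^{1.5}$, by separating the levels from the turns. First, we put the *whole* graph on levels, with no concern for area. Second, we lay out the levels in columns of about $\sqrt n$ levels each, which run alternately up and down, with one vertical level at each U-turn. By the pigeonhole principle, the vertical levels can be chosen to have at most $\sqrt n$ vertices in total. Every face lives on two consecutive levels, so one local check proves correctness, both inside the columns and at the turns.

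Two ideas come from [4]: drawing faces as triangles or trapezoids between consecutive levels, and turning at a small level by drawing it vertically. Drawings of outerplanar graphs in which each edge stays on one level or joins consecutive ones go back to Felsner, Liotta, and Wismath [8], who wrap them around a prism; see also Bannister et al. [3]. Choosing a light residue class of levels is Baker's shifting technique [2], and folding is a classical device for embedding grids [1]. What we add is that a leveled drawing can be folded as a whole, with straight edges and convex faces. Apart from elementary facts, the proof relies on no earlier result.

Section 2 fixes the terminology, Section 3 contains the proof, and Section 4 lists open problems.

## 2 Preliminaries

All drawings are straight-line. In a *grid drawing* the vertices have integer coordinates. Its *width* and *height* are the numbers of vertical and horizontal grid lines that meet its bounding box, and its *area* is their product.

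A *plane graph* is a planar graph with a prescribed circular order of the edges at each vertex and a prescribed outer face. It is *outerplane* if all its vertices are on the outer face. A planar drawing is *embedding-preserving* if it realizes the prescribed orders and outer face. It is *internally-convex* if each internal face is bounded by a convex polygon, where angles of $180^\circ$ are allowed.

The *weak dual* of a biconnected outerplane graph has a node for each internal face, with two nodes adjacent when their faces share an edge. It is a tree. We use two standard observations.

**Observation 1.** *Every outerplane graph with at least three vertices can be turned into a biconnected outerplane graph by adding edges in its outer face.*

*Proof.* First connect the components. A cut vertex $c$ is visited at least twice by the walk around the outer face, and at each visit $(a,c,b)$ the two edges belong to different blocks. Add the edge $(a,b)$ alongside one such visit. This merges two blocks and leaves every vertex on the outer face. Repeat until one block remains. ∎

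**Observation 2.** *Let $\Gamma$ be a planar drawing of a biconnected plane graph $G$. If the boundary of every internal face of $G$ bounds an internal face of $\Gamma$, with the same orientation, then $\Gamma$ is embedding-preserving.*

*Proof.* At each vertex, at most one angle of $G$ belongs to the outer face. The other angles occur in $\Gamma$, and they determine the circular order of the edges. Hence $G$ and $\Gamma$ have the same facial cycles, and the one that remains bounds the outer face in both. ∎

## 3 Internally-Convex Drawings

This section is devoted to the following result.

**Theorem 1.** *Every $n$-vertex outerplane graph has an embedding-preserving internally-convex grid drawing of width at most $n$ and height less than $2\sqrt n$, and hence of area less than $2n^{1.5}$.*

Let $G$ be the given graph. The case $n\le 2$ is trivial, so let $n\ge3$. We may assume that $G$ is biconnected: the edges added by Observation 1 do not affect the internal faces of $G$, and can be deleted from the final drawing.

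A *leveled drawing* of $G$ is an embedding-preserving internally-convex drawing with the following properties:

- **L.1** every vertex has an integer $y$-coordinate; and
- **L.2** for every internal face there is an integer $i$ such that all vertices of the face lie on the lines $y=i$ and $y=i+1$.

The $x$-coordinates may be arbitrary real numbers. Since every edge is on an internal face, the $y$-coordinates of its ends differ by at most one.

### 3.1 Constructing a Leveled Drawing

**Lemma 1.** *Every biconnected outerplane graph has a leveled drawing.*

*Proof.* Let $u,\dots,v$ be the clockwise order of the outer cycle. Draw the edge $(u,v)$ from $u=(0,0)$ to $v=(1,0)$. Root the weak dual at the face incident to $(u,v)$, and add the internal faces one at a time, parents before children.

We keep track of a path $P$ from $u$ to $v$, initially the edge $(u,v)$. Each new face is bounded by an edge $(a,b)$ of $P$, with $a$ before $b$, and by a path $(a,c_1,\dots,c_r,b)$ whose $r\ge1$ inner vertices are new. This path then replaces $(a,b)$ in $P$. Besides L.1 and L.2, we maintain the following invariant:

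> The $x$-coordinates increase strictly along $P$, and every point of the drawing lies on $P$ or vertically below it.

To add a face, let $i=\min\{y(a),y(b)\}$, so that $y(a),y(b)\in\{i,i+1\}$. Place $c_1,\dots,c_r$ on the line $y=i+1$ so that
$$x(a)<x(c_1)<\dots<x(c_r)<x(b).$$
Except for its ends, the new path lies strictly above the segment $ab$, in a region that was empty. So the drawing stays planar and the invariant is maintained. The new face is a triangle or a trapezoid with all its vertices on the lines $y=i$ and $y=i+1$. Its clockwise boundary is $a,c_1,\dots,c_r,b$, as in $G$. By Observation 2, the final drawing is embedding-preserving. ∎

### 3.2 Folding a Leveled Drawing

Let $\Gamma$ be a leveled drawing of $G$. For $i\in\mathbb Z$, the *level* $L_i$ is the possibly empty set of vertices on the line $y=i$, ordered from left to right. We construct a grid drawing $\Gamma'$ in three steps.

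**Step 1: Choose where to turn.** Let $h=\lceil\sqrt n\,\rceil\ge2$. One of the $h$ residue classes modulo $h$ contains the $y$-coordinates of at most $n/h$ vertices. After translating $\Gamma$ vertically, we have
$$\sum_{j\in\mathbb Z}|L_{jh}|\le n/h\le\sqrt n. \tag{1}$$

**Step 2: Build the serpentine.** Refer to Fig. 1. For $j\in\mathbb Z$, let
$$w_j=\max\{|L_i| : jh<i<(j+1)h\},$$
and define integers $x_j$ by $x_0=0$ and $x_{j+1}=x_j+w_j+1$. The lines $y=1,\dots,y=h-1$ cut the *slab* $x_j<x<x_{j+1}$ into $h$ open convex *cells*, of which two are half-strips and the others are rectangles. Name them $C_{jh},\dots,C_{jh+h-1}$, from bottom to top if $j$ is even, and from top to bottom if $j$ is odd.

```
        |            :            |            :
        |     C3     T4    C4     |    C11    T12
 y=3    +.....T3.....+.....T5.....+....T11.....+
        |     C2     |     C5     |    C10     |
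 y=2    +.....T2.....+.....T6.....+....T10.....+
        |     C1     |     C6     |     C9     |
 y=1    +.....T1.....+.....T7.....+.....T9.....+
        T0    C0     |     C7     T8    C8     |
        :            |            :            |
        x0           x1           x2           x3
```
*Figure 1. Three slabs for $h=4$. Tracks are dotted, and level $L_i$ goes on track $T_i$.*

For every $i$, the cells $C_{i-1}$ and $C_i$ have a common side. The *track* $T_i$ is this side without its endpoints. There are two kinds of tracks:

- If $jh<i<(j+1)h$, then $T_i$ is a horizontal segment across slab $j$. It contains exactly $w_j\ge|L_i|$ grid points.
- If $i=jh$, then $T_i$ is a vertical half-line on $x=x_j$. It is given by $y<1$ if $j$ is even, and by $y>h-1$ if $j$ is odd.

The cells and tracks are pairwise disjoint, and $T_i$ and $T_{i+1}$ lie on two different sides of the convex cell $C_i$.

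**Step 3: Place the vertices.** Direct each track $T_i$ so that $C_i$ is on its left, and thus $C_{i-1}$ is on its right. Put the vertices of $L_i$ on distinct grid points of $T_i$, so that their order follows this direction. On a vertical track, use the $|L_i|$ grid points closest to its endpoint. Drawing the edges as segments gives $\Gamma'$.

**Lemma 2.** *The drawing $\Gamma'$ is planar, internally-convex, and embedding-preserving.*

*Proof.* Let $G_i$ be the subgraph induced by $L_i\cup L_{i+1}$. We claim that any three vertices of $G_i$ are in the same relative position in $\Gamma$ and in $\Gamma'$. If they belong to one level, then they are collinear in both drawings, with the same middle vertex. Otherwise, two of them, $p$ before $q$, belong to one level, and the third vertex $z$ belongs to the other. In both drawings, $z$ is strictly to the left of the directed line $pq$ if $p,q\in L_i$, and strictly to its right if $p,q\in L_{i+1}$. For $\Gamma'$, this holds because $C_i$ is to the left of $T_i$ and to the right of $T_{i+1}$. The claim follows.

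These relative positions determine whether two edges intersect, whether a cycle is a convex polygon, how that polygon is oriented, and whether an edge meets its interior. So, *within each $G_i$*, all of these are the same in $\Gamma'$ as in $\Gamma$.

It remains to see that different subgraphs $G_i$ do not interfere. In $\Gamma'$, an edge with both ends in $L_i$ lies in $T_i$. An edge from $L_i$ to $L_{i+1}$ lies in $C_i$, except for its ends.

*Planarity.* Distinct vertices occupy distinct points. Suppose that an interior point of an edge $e$ lies on another edge $e'$. If this point is in a cell $C_i$, then both edges belong to $G_i$. If it is on a track $T_i$, then $e$ has both ends in $L_i$ and $e'$ has at least one, so both edges belong to $G_i$ or both belong to $G_{i-1}$. In each case they would also intersect in $\Gamma$ at an interior point of $e$, a contradiction.

*Faces.* By L.2, the boundary of an internal face of $G$ belongs to some $G_i$. Hence it is a convex polygon in $\Gamma'$, oriented as in $\Gamma$. The interior of this polygon lies in $C_i$, which contains no vertex and meets only edges of $G_i$. None of these edges enters the polygon, since none does in $\Gamma$. So the polygon bounds a face of $\Gamma'$. By Observation 2, $\Gamma'$ is embedding-preserving, and all its internal faces are convex. ∎

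**Lemma 3.** *The drawing $\Gamma'$ has width at most $n$ and height less than $2\sqrt n$.*

*Proof.* Every vertical grid line inside a slab contains a vertex, because a largest level of that slab fills its track. If a line $x=x_j$ has vertices on both sides, then it contains a vertex too, because $G$ is connected and no edge skips the level $L_{jh}$. So every vertical grid line meeting the bounding box contains a vertex, and the width is at most $n$.

By Step 3, every horizontal grid line meeting the bounding box is one of $y=1,\dots,y=h-1$ or contains a vertex on a vertical track. By (1), the height is at most $h-1+n/h<2\sqrt n$. ∎

Lemmas 1–3 prove Theorem 1.

## 4 Conclusions

We have obtained the $O(n^{1.5})$ bound of [4] by leveling the graph once and folding the result. The real $x$-coordinates of Lemma 1 never have to be computed, since each level is ordered as along the outer cycle from $u$ to $v$. For a biconnected input, the construction therefore takes $O(n)$ time. Moreover, Section 3.2 does not use outerplanarity, so the bounds of Theorem 1 hold for every biconnected plane graph that has a leveled drawing.

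We close with two questions.

- Can the exponent $1.5$ be lowered for outerplane graphs, as asked in [4]? Folding arbitrary leveled drawings cannot achieve this. To see why, stack a triangulated copy of $K_{2,m^2}$, drawn on three levels, on top of an $m\times m$ grid, and connect the two into a biconnected leveled drawing with $\Theta(m^2)$ vertices. In any embedding-preserving grid drawing, the nested cycles of the grid force both dimensions to be $\Omega(m)$. One dimension is $\Omega(m^2)$, because every planar grid drawing of $K_{2,N}$ has width or height $\Omega(N)$ [9]. The area is thus $\Omega(m^3)$.
- Can folding be adapted to give strictly-convex internal faces in subquadratic area when the faces have bounded size? The order-type argument of Lemma 2 (in the sense of [12]) preserves collinearity, so the flat angles created in Lemma 1 survive the folding.
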